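\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\A{\mathcal A}
\def\cL{\mathcal L}
\def\lk{\operatorname{lk}}
\def\clos#1{\langle #1\rangle}
\def\Ar{\text{\AA}}

\begin{document}

\title{Reidemeister torsion and the LMO invariant of rational homology 3-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The LMO invariant of a closed 3-manifold with infinite first homology is known
to be given by classical invariants. We treat the case where the homology has
finite order $N$. After inverting the primes up to $2n+1$, we compute the degree
$n$ part of the invariant modulo $N$ from the Reidemeister--Turaev torsion.
Conversely, if $N$ is a prime $p\ge5$, the LMO invariant and the linking form
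determine the torsion modulo $p$. We also show that metabelian invariants
determine the degree $n$ part modulo $NT^{n-1}$, where $T$ is the least index of
a 3-generator subgroup of the homology, and that this modulus is optimal for
every homology group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}

Let $Z_n(M)\in\A_n(\emptyset)$ be the degree $n$ part of the invariant of Le,
Murakami and Ohtsuki \cite{LMO} of a closed 3-manifold $M$. It is a rational
combination of trivalent graphs with $2n$ vertices. When $b_1(M)>0$ it is
completely understood. Habegger showed that it vanishes for $b_1\ge4$ and
$n\ge1$, and computed it from the Casson--Walker--Lescop invariant for $b_1=3$
(see \cite{HT}). Beliakova and Habegger \cite{BH} did the same for $b_1=2$.
Garoufalidis and Habegger \cite{GH} proved that the LMO invariant and the
Alexander polynomial determine each other when $H_1(M)=\Z$, and Lieberum
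\cite{Li} extended their theorem to all manifolds with $b_1=1$.

For $b_1=0$ there are formulas for special families, such as Seifert spaces
\cite{BL}. A general formula in abelian invariants is impossible, since on
integral homology spheres the LMO invariant contains all rational finite type
invariants \cite{L1}. However, if we write $N=|H_1(M)|$ and put $N=0$ for an
infinite group, then the theorems above compute $Z_n(M)$ \emph{modulo $N$}. In
this form the question makes sense for all closed 3-manifolds, and we answer it
here in the remaining case.

The closest earlier results of an arithmetic kind are Le's bound on the
denominators of $Z_n$ \cite{L2}, which we use, and the theorem of Cochran and
Melvin \cite{CM}, which bounds the divisibility of the quantum $SO(3)$ invariant
from below in terms of the mod $p$ Betti number. We know of no earlier
congruence between the torsion and $Z_n$ for $n\ge2$.

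\subsection{Statement of the results}

From now on $M$ is an oriented rational homology 3-sphere, $H=H_1(M;\Z)$ and
$N=|H|$. We write $\lk$ for the linking form, and $\lambda_M\in\frac1{12}\Z$ for
the Casson--Walker invariant in Lescop's normalization \cite{Les}. Fix $n\ge1$.
Let $R_n=\Z[1/(2n+1)!]$, and let $\cL_n\subset\A_n(\emptyset)$ be the $R_n$-span
of the trivalent graphs. A congruence modulo $k$ in $\A_n(\emptyset)$ means that
the difference lies in $k\cL_n$.

Let $\omega_{2k}$ be the wheel with $2k$ legs, and let $\clos C$ be the sum of
all ways of gluing the legs of a diagram $C$ in pairs. For a series
$f=f_0+f_1h^2+f_2h^4+\cdots$ write $-\frac12\log(f/f_0)=\sum_k\alpha_kh^{2k}$,
and put
\begin{equation}\label{eq.P}
P_n(f)=(-f_0)^n\Big\{\Big\langle\exp_\sqcup\sum_{k\ge1}\alpha_k\omega_{2k}
\Big\rangle\Big\}_n=f_1^n\,\gamma_n+f_0\,Q_n(f).
\end{equation}
Here $\{\ \}_n$ is the degree $n$ part. The middle expression is a homogeneous
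polynomial of degree $n$ in $f_0,\dots,f_n$ with coefficients in $\cL_n$, and
$f_1^n$ is its only monomial not involving $f_0$. So \eqref{eq.P} defines an
element $\gamma_n\in\cL_n$ and a homogeneous polynomial $Q_n$ of degree $n-1$.
In this notation the formula of \cite{GH} for a manifold with $H_1=\Z$ and
torsion $\tau(t)$ reads $Z_n=(-1)^nP_n(h^2\tau(e^h))$.

The series $h^2\tau(e^h)$ has a counterpart for $M$. Given an epimorphism
$\varphi:H\to\Z/q$, where $q$ is a power of a prime $p>2n+1$, the torsion of $M$
defines a reduced Alexander polynomial
$\Delta_\varphi\in\Z[t]/(1+t+\dots+t^{q-1})$, and from it an even series
$$f_\varphi=\Big(\frac{h}{e^{h/2}-e^{-h/2}}\Big)^2\Delta_\varphi(e^h)
\in(\Z/q)[h]/(h^{2n+1}).$$
See Section \ref{sub.alex} for the details.

The part of $H$ whose order is prime to $(2n+1)!$ has a basis $g_1,\dots,g_r$
which is orthogonal for $\lk$, with $g_i$ of prime power order $q_i$ \cite{Wa}.
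Choose any such basis, and let $\varphi_i:H\to\Z/q_i$ be its coordinates.

\begin{theorem}\label{thm.main}
For every rational homology 3-sphere $M$,
\begin{equation}\label{eq.main}
Z_n(M)\equiv\lambda_M^n\,\gamma_n-\sum_{i=1}^rN\lk(g_i,g_i)\,Q_n(f_{\varphi_i})
\pmod N.
\end{equation}
In particular, the Reidemeister--Turaev torsion of $M$ determines $Z_n(M)$
modulo $N$.
\end{theorem}

Note that $N\lk(g_i,g_i)\in\Z/N$ is a multiple of $N/q_i$, so that each term is
well defined modulo $N$.

The idea of the proof is as follows. After a harmless stabilization, $M$ is
given by surgery on a link with diagonal linking matrix in a manifold whose
homology has order prime to $p$. Counting legs shows that $Z_n$ is a polynomial
in the framings. Modulo their product, a polynomial is determined by its
restrictions to the coordinate hyperplanes. On each hyperplane only wheels
survive, as in \cite{GH}, and the wheels are given by an Alexander polynomial.

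In the cyclic case both halves of the theorem of \cite{GH} carry over.

\begin{theorem}\label{thm.conv}
Let $p>2n+1$ be a prime. Suppose that the $p$-part of $H$ is cyclic of order
$q>1$, with generator $g$, and let $\varphi:H\to\Z/q$ send $g$ to $1$. Then
$$Z_n(M)\equiv P_n(f_\varphi)\pmod q.$$
Conversely, $N\lk(g,g)$ and $Z_1(M),\dots,Z_n(M)$, taken modulo $q$, determine
$f_\varphi$. If $q=p=2n+3$, they determine all of $\Delta_\varphi$ modulo $p$.
\end{theorem}

It is natural to ask for the best modulus. The answer depends on $H$. Write
$H=\Z/d_1\oplus\dots\oplus\Z/d_s$ with $d_1|\cdots|d_s$, and put
$$T=d_1\cdots d_{s-3}\qquad(T=1\text{ if }s\le3).$$
This is the least index of a subgroup of $H$ generated by three elements.

Let $\pi=\pi_1(M)$, and let $G=\pi/\pi''$ be its maximal metabelian quotient.
For a nontrivial complex character $\rho$ of $H$, the twisted homology of $M$
consists of $H_1(M;\rho)=H_1(G;\rho)$ and, by duality,
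$H_2(M;\rho)\cong H^1(G;\rho)$. A choice of bases in these two spaces, which
depend only on $G$, therefore defines a Reidemeister torsion of $M$. We call $M$
and $M'$ \emph{Alexander equivalent} if some isomorphism of their metabelian
quotients matches the fundamental classes in $H_3(G;\Z)$ and, for all
$\rho\ne1$, the absolute values of these torsions.

\begin{theorem}\label{thm.sharp}
Let $M$ and $M'$ be rational homology 3-spheres.
\begin{enumerate}
\item[(a)] $Z_n(M)\equiv0\pmod{T^n}$.
\item[(b)] If $M$ and $M'$ are Alexander equivalent, then
$Z_n(M)\equiv Z_n(M')\pmod{NT^{n-1}}$.
\item[(c)] Both moduli are optimal for every finite abelian group $H$ and every
prime $p>2n+1$. That is, some $M$ with homology $H$ has
$Z_n(M)\not\equiv0\pmod{pT^n}$, and some $M$ with homology $H$ has
$Z_n(M\sharp\Sigma)\not\equiv Z_n(M)\pmod{pNT^{n-1}}$, where $\Sigma$ is the
Poincar\'e sphere.
\item[(d)] There is an integer $D_n>0$, depending only on $n$, such that (a) and
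(b) hold for $D_nZ_n$ with $\cL_n$ replaced by the $\Z$-span of the graphs.
\end{enumerate}
\end{theorem}

Connected sum with $\Sigma$ preserves the torsion and the Alexander equivalence
class. By (c), no invariant that is unchanged by this operation can improve on
(b). In particular the modulus in Theorem \ref{thm.main} is optimal whenever $H$
has at most three generators. Part (a) is the counterpart for finite homology of
Habegger's vanishing theorem.

\begin{remark}
Some primes have to be inverted, since the coefficient of the $n$-th power of
the theta graph in $Z_n(\Sigma)$ is $\pm1/(2^nn!)$. We do not know whether the
primes between $n$ and $2n+1$ must be. At the primes $p\le2n+1$ we prove only
Theorem \ref{thm.sharp}(d), and we have not tried to find the best $D_n$. Also,
for $T>1$ we have no closed formula for the residue in part (b).
\end{remark}

\section{Preliminaries}

\subsection{Preliminaries on diagrams}\label{sub.diag}

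A \emph{diagram} is a vertex-oriented uni-trivalent graph, taken modulo the AS
and IHX relations, whose legs are colored by $x_1,\dots,x_\ell$, or
multilinearly by combinations of these. Components without legs are allowed. A
\emph{strut} is a component with no trivalent vertex. Averaging over the ways of
placing the legs on $\ell$ strands gives an isomorphism $\chi$ onto the space
$\A(\uparrow^\ell)$ of diagrams on strands \cite{BN}. We call a series of
diagrams \emph{integral} if its part with at most $2n$ trivalent vertices is an
$R_n$-combination of diagrams.

We need the usual description of $\chi^{-1}$, which comes from comparing the
multilinear terms in $e^{z_1}\cdots e^{z_k}=e^{\mathrm{BCH}(z_1,\dots,z_k)}$.
One sums over all partitions of the legs on each strand into blocks. To a block
of size $j$ one glues the multilinear part of the Baker--Campbell--Hausdorff
series in $j$ variables, drawn as a combination of rooted trees. This adds $j-1$
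trivalent vertices, and the coefficients lie in $\Z[1/j!]$. Hence
\begin{equation}\label{eq.chi}
\chi^{-1}\text{ of any diagram on strands is integral.}
\end{equation}

A trivalent vertex is \emph{deep} if it carries no leg. A diagram is deep if it
has a deep vertex. By IHX, exchanging two adjacent legs of a wheel changes the
wheel by a deep diagram. By reflection, twice a wheel with an odd number of legs
is then an integer combination of deep diagrams. For an even series
$w(x_1,\dots,x_\ell)$ with no constant term, let $\omega(w)$ be obtained by
replacing each monomial by a wheel with those legs. It is well defined modulo
deep diagrams.

\subsection{The Alexander polynomial and the torsion}\label{sub.alex}

Let $K$ be a null-homologous knot in a rational homology sphere. We write
$\nabla_K(t)$ for its Alexander polynomial, normalized to be symmetric with
$\nabla_K(1)=1$. We write $\Ar(K)\in\A(S^1)$ for its \AA rhus invariant, which
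in $S^3$ is the Kontsevich integral, and $\nu$ for the Kontsevich integral of
the unknot.

\begin{itemize}
\item{\bf Fact 1} (\cite{Kr}; \cite[Theorem 2 and Section 2]{Li}). The Conway
weight system $W:\A(S^1)\to\Q[[h]]$ is multiplicative and vanishes on deep
diagrams. If $C$ has no struts, then $W(\chi C)=\prod_j(-2h^{2k_j})$ when $C$ is
a union of wheels $\omega_{2k_j}$, and $W(\chi C)=0$ when some component of $C$
is not a wheel. Moreover,
$$W(\Ar(K))=\frac h{e^{h/2}-e^{-h/2}}\,\nabla_K(e^h).$$
\end{itemize}
By STU, moving a leg of a wheel along the circle changes a diagram by deep
diagrams. Consequently
\begin{equation}\label{eq.pull}
W(D)=-2h^{2k}\,W(D\setminus\omega_{2k})
\end{equation}
whenever a wheel $\omega_{2k}$ is a component of $D$, wherever its legs are
attached.

Let $\tau(M)\in\Q[H]$ be the Reidemeister--Turaev torsion, taken with the
canonical homology orientation and the Euler structure of a spin structure. Put
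$\tau_\rho(M)=\rho(\tau(M))$. For a character $\rho$ of odd order this number is
real and does not depend on the spin structure. We fix the overall sign of
$\tau$ so that (i) below holds as written.

\begin{itemize}
\item{\bf Fact 2} (\cite[Chapters VIII, X and XII]{Tu}). Let $\rho\ne1$ have odd
order.
\begin{enumerate}
\item[(i)] If $M$ is obtained by surgery with framing $m>0$ on a null-homologous
knot $K$ in a rational homology sphere $M_1$, and $\rho=\zeta^{\lk(\,\cdot\,,K)}$
with $\zeta^m=1$, then
$$\tau_\rho(M)=|H_1(M_1)|\,\nabla_K(\zeta)/(\zeta-2+\zeta^{-1}).$$
\item[(ii)] If $\Lambda$ is a rational homology sphere and $\rho$ is trivial on
$H_1(\Lambda)$, then $\tau_\rho(M\sharp\Lambda)=|H_1(\Lambda)|\,\tau_\rho(M)$.
\item[(iii)] For $g,g'\in H$, all coefficients of $(g-1)(g'-1)\tau(M)$ are
congruent modulo $\Z$ to $\lk(g,g')$, up to a universal sign.
\end{enumerate}
\end{itemize}
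Let $\varphi:H\to\Z/q$ be onto, with $q$ a power of $p>2n+1$. By (iii) there is
a unique $\Delta_\varphi\in\Z[t]/(1+\dots+t^{q-1})$ such that
$$\Delta_\varphi(\zeta)=(\zeta-2+\zeta^{-1})\,\tau_{\zeta^\varphi}(M)
\qquad\text{whenever }\zeta^q=1,\ \zeta\ne1.$$
It is symmetric in $t$ and $t^{-1}$. The substitution $t=e^h$ turns
$1+\dots+t^{q-1}$ into
$$q\cdot\frac{e^{qh}-1}{qh}\cdot\frac h{e^h-1},$$
which vanishes modulo $(q,h^{2n+1})$. So $f_\varphi$ is well defined.

The torsion also determines the other ingredients of \eqref{eq.main}. For the
linking form this is (iii). For $\lambda_M$ we use the theorem of Rustamov
\cite[Theorem 3.4]{Ru}, the Floer-theoretic form of a theorem of Nicolaescu
\cite{Ni}. Let $\tau_0$ be the coefficient of the identity in $\tau(M)$. The
theorem says that, with a universal sign, $\lambda_M/N\pm\tau_0$ equals an
integer minus half the correction term of the spin structure. That correction
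term is congruent to $-\sigma/4$ modulo $2$, where $\sigma$ is the signature of
a spin filling. Thus
\begin{equation}\label{eq.lambda}
\lambda_M\pm N\tau_0\in\tfrac18N\Z.
\end{equation}
This fact is needed only for the last sentence of Theorem \ref{thm.main}.

\subsection{Preliminaries on the LMO invariant}

Let $M$ be obtained by surgery on a framed link $L\subset S^3$ with $\ell$
components and linking matrix $B$. Present $L$ as the closure of a \emph{bottom
tangle} $\beta$. This is a union of arcs in a cube, the two ends of each arc
being adjacent on the bottom face. Let $X$ be the exterior of $\beta$ in the
cube. The meridians $x_1,\dots,x_\ell$ are a basis of $V=H_1(X)$. We regard
$B^{-1}$ as a bilinear form on $V$, and we put $V_0=\ker(V\to H)$.

Multiply the Kontsevich integral $Z(\beta)$ by $\nu^{3/2}$ on each strand. The
result $\check Z(\beta)$ is group-like and closes up to the series $\check Z(L)$
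of \cite{LMO}. So
$$\chi^{-1}\check Z(\beta)=e^{B/2}\sqcup Y,\qquad Y=\exp_\sqcup y,$$
where $e^{B/2}$ is the exponential of the struts and $y=y(\beta)$ is a series of
connected diagrams other than struts. Let $\clos C_B$ be the sum of all ways of
gluing the legs of $C$ in pairs, a pair with colors $v,v'$ having weight
$-B^{-1}(v,v')$.

\begin{itemize}
\item{\bf Fact 3} (\cite{BGRT}, especially Theorem 1 of part III). Let
$\sigma_\pm$ be the numbers of positive and negative eigenvalues of $B$, and let
$u_\pm$ be the value of $\clos Y_B$ for the unknot with framing $\pm1$. Then
\begin{equation}\label{eq.aarhus}
Z_n(M)=N^n\big\{\clos{\tilde Y}_B\big\}_n,\qquad
\tilde Y=u_+^{-\sigma_+}u_-^{-\sigma_-}\sqcup Y.
\end{equation}
The series $\sum_kN^{-k}Z_k(M)$ is group-like and is multiplicative under
connected sum. If $B$ is block diagonal, the gluing can be done one block at a
time. Gluing one block gives a group-like series, namely the \AA rhus invariant
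of the other components (with their factors $\nu$) in the surgered manifold.
\end{itemize}
We also recall that $Z_1(M)=\frac12\lambda_M\theta$, where
$\theta=\clos{\omega_2}$ is the theta graph \cite{LMO,BH}.

\begin{itemize}
\item{\bf Fact 4} (\cite[Theorem 4.1]{L2}). There is an even associator
$\exp\phi$ such that $(2!\,3!\cdots(2k)!)^4(2k+1)!$ times the degree $2k$ part
of $\phi$ is an integer combination of diagrams, for every $k$.
\end{itemize}
We use this associator throughout. Since it is even, $Z$ commutes with cabling
\cite{LM}.

\begin{lemma}\label{lem.int}
The series $y$, $Y$, $u_\pm^{\pm1}$ and $\tilde Y$ are integral. If the framings
are varied, the part of $Y$ with at most $2n$ trivalent vertices is a polynomial
in the framings with integral coefficients.
\end{lemma}

\begin{proof}
The series $\check Z(\beta)$ is built from the associator, the exponential of
half a chord, $\nu^{1/2}$, and their inverses. By Fact 4, it is an
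$R_n$-combination of diagrams in degrees at most $2n+1$. A change of framing
multiplies it by the exponential of a multiple of half a chord.

A connected diagram with at most $2n$ trivalent vertices has at most $2n+2$
legs, and so has degree at most $2n+1$. Since $y$ is the connected part of
$\chi^{-1}\check Z(\beta)$ with the struts omitted, it is integral by
\eqref{eq.chi}. Every diagram in $y$ has a trivalent vertex, so the relevant
part of $\exp_\sqcup y$ involves no factorial beyond $(2n)!$. Finally, $u_\pm$
is obtained from such a series by gluing with weights $\mp1$, and it has
constant term $1$.
\end{proof}

\section{Proofs}

We begin with a counting lemma. It refines the counting arguments of
\cite{L1,HT,GH} by keeping track of the homology group.

\begin{lemma}\label{lem.count}
Let $C$ be a diagram with $2n$ trivalent vertices and no struts, colored by
elements of $V$. Then $N^n\clos C_B\in T^n\cL_n$. If $C$ is deep, or if one of
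its components is a wheel with a leg colored by an element of $V_0$, then
$N^n\clos C_B\in NT^{n-1}\cL_n$.
\end{lemma}

\begin{proof}
Localize at a prime $p>2n+1$. Since $p$ is odd, $V$ then has an orthogonal basis
$x_1,\dots,x_\ell$ with $B^{-1}(x_i,x_i)=1/e_i$ and $e_1|\cdots|e_\ell$. The
$e_ix_i$ span $V_0$. Up to units, $N=\prod e_i$ and $T=\prod_{i\le\ell-3}e_i$.
Observe that
\begin{equation}\label{eq.T}
\text{if }0\le k_i\le j\text{ for all $i$ and }\sum k_i\le3j,\text{ then }
T^j\text{ divides }\prod e_i^{\,j-k_i}.
\end{equation}
Indeed, the valuation of the product is least when the last three $k_i$ equal
$j$.

By multilinearity we may assume that $C$ is colored by the $x_i$, and that
$C\ne0$. We may also assume that each color $x_i$ occurs an even number $2k_i$
of times, as otherwise $\clos C_B=0$. Then $N^n\clos C_B$ is
$\prod e_i^{n-k_i}$ times an element of $\cL_n$. By AS, no vertex carries two
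legs of the same color, so $k_i\le n$. There are at most $6n$ legs, so
\eqref{eq.T} with $j=n$ gives the first claim.

If $C$ has a deep vertex, then $k_i\le n-1$ for all $i$. There is no loop at
that vertex, since $C\ne0$, so at least three edges join trivalent vertices to
each other. Hence $\sum k_i\le3n-3$. Now write
$\prod e_i^{n-k_i}=N\prod e_i^{n-1-k_i}$ and use \eqref{eq.T} with $j=n-1$.

In the last case the expansion of $C$ gives an extra factor $e_a$, where $x_a$
is the color of a leg of the wheel. The vertex carrying this leg has no other
leg, so $k_i\le n-1$ for $i\ne a$, while $1\le k_a\le n$. The rim of the wheel
has at least two edges, so $\sum k_i\le3n-2$. Use \eqref{eq.T} with $j=n-1$ and
with $k_a-1$ in place of $k_a$.
\end{proof}

Together with \eqref{eq.aarhus} and Lemma \ref{lem.int}, this proves Theorem
\ref{thm.sharp}(a). In particular $Z_n(M)\in\cL_n$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
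It suffices to prove \eqref{eq.main} after localizing at a prime $p>2n+1$ that
divides $N$. The terms with $q_i$ prime to $p$ are then multiples of $N$. We
discard them, and assume that $g_1,\dots,g_r$ is a basis of the $p$-part of $H$.

\smallskip
\emph{Step 1. A surgery presentation.} We stabilize by lens spaces, a device
due to Ohtsuki \cite{Oh}. Write $\lk(g_i,g_i)=-a_i/q_i$, and choose integers
$c_i>0$ and $b_i$ with $a_ic_i+b_iq_i=1$. Take a lens space whose homology is
generated by an element $g_i'$ of order $c_i$ and self-linking $-b_i/c_i$. Let
$\Lambda$ be the connected sum of these lens spaces, and put
$$M^+=M\sharp\Lambda,\qquad U=\prod c_i,\qquad m_i^+=q_ic_i.$$
Then $U$ is prime to $p$. The classes $g_i+g_i'$ are orthogonal, of order
$m_i^+$ and self-linking $-1/m_i^+$.

Represent these classes by disjoint knots. After crossing changes and a choice
of parallels $l_i$, their rational linking matrix is exactly
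$\operatorname{diag}(-1/m_i^+)$. If $\mu_i$ are their meridians, it follows that
$\mu_i+m_i^+l_i=0$ in the homology of the exterior of this link. Surgery along
the $l_i$ gives a rational homology sphere $M_0$. The dual knots
$K_i\subset M_0$ have meridians $l_i$ and longitudes $-(\mu_i+m_i^+l_i)$. They
are therefore null-homologous and have zero linking numbers, and $M^+$ is
recovered by surgery on them with framings $m_i^+$. The order
$N_0=|H_1(M_0)|=N/\prod q_i$ is prime to $p$.

Present $M_0$ by a link $L_0\subset S^3$ with linking matrix $B_0$. As the $K_i$
are null-homologous, we can slide them over $L_0$ until they have zero linking
numbers with it. Thus $M^+$ is given by surgery on
$L=L_0\cup K_1\cup\dots\cup K_r$, with linking matrix
$B_0\oplus\operatorname{diag}(m_i^+)$. The meridian of $K_i$ represents
$g_i+g_i'$, and $B_0^{-1}$ is $p$-integral.

\smallskip
\emph{Step 2. Varying the framings.} Now give the $K_i$ arbitrary positive
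framings $m=(m_1,\dots,m_r)$. For $j\le n$, let $F_j(m)$ be the invariant $Z_j$
of the resulting manifold. A nonzero diagram with $2j$ trivalent vertices has at
most $2j$ legs on $K_i$. If it has $2k_i$ such legs, then gluing them in
\eqref{eq.aarhus} produces the factor $m_i^j(-1/m_i)^{k_i}$. By Lemma
\ref{lem.int}, $F_j$ is therefore a polynomial in $m$ with coefficients in the
localization of $\cL_j$. Write $F_1=\frac12\lambda(m)\theta$.

Let $M_i$ be obtained by surgery on $L\setminus K_i$. Its homology has order
$N_i=N_0\prod_{k\ne i}m_k$. Let $\nabla_i$ be the Alexander polynomial of
$K_i\subset M_i$, and put
$$f^{(i)}=\Big(\frac h{e^{h/2}-e^{-h/2}}\Big)^2N_i\nabla_i(e^h),
\qquad\text{so that}\quad f^{(i)}_0=N_i.$$
The coefficients $f^{(i)}_0,\dots,f^{(i)}_n$ are $p$-integral polynomials in the
$m_k$ with $k\ne i$. To see this, take a Seifert surface for $K_i$ in $S^3$ that
misses $L\setminus K_i$, with Seifert matrix $S$. Let $B_i$ be the linking
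matrix of $L\setminus K_i$, and let $E$ record the linking numbers of this link
with the basis curves of the surface. The Seifert matrix in $M_i$ is
$S-E^{\top}B_i^{-1}E$, and so
$$N_i\nabla_i(t)=\operatorname{sign}(\det B_0)\,\det\begin{pmatrix}
B_i&(t^{1/2}-t^{-1/2})E\\ E^{\top}&t^{1/2}S-t^{-1/2}S^{\top}\end{pmatrix}.$$

We claim that
\begin{equation}\label{eq.face}
F_j|_{m_i=0}=P_j(f^{(i)}).
\end{equation}
It is enough to check this when the other $m_k$ are positive integers. Glue all
the colors except that of $K_i$, and set $m_i=0$. Up to the factor $u_+^{-1}$,
which has no legs, we get the group-like series $\chi^{-1}(\nu\Ar(K_i))$ of the
$0$-framed knot $K_i\subset M_i$. Only its diagrams with $2j$ trivalent vertices
and $2j$ legs contribute, and they do so with the factor $(-N_i)^j$. In such a
diagram each vertex carries exactly one leg, so the diagram is a union of
wheels. The wheel part of the series has the form
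$\exp_\sqcup\sum\alpha_k\omega_{2k}$, and Fact 1 gives
$$\exp\Big(-2\sum\alpha_kh^{2k}\Big)=W(\nu\Ar(K_i))=f^{(i)}/f^{(i)}_0.$$
This proves \eqref{eq.face}. Since $P_1(f)=\frac12f_1\theta$, it follows that
$\lambda(m)|_{m_i=0}=f^{(i)}_1$.

Now consider the polynomial
\begin{equation}\label{eq.G}
F_n(m)-\lambda(m)^n\gamma_n-\sum_{k=1}^rN_k\,Q_n(f^{(k)}).
\end{equation}
When $m_i=0$, the terms with $k\ne i$ vanish, because $m_i$ divides $N_k$. The
remaining terms cancel by \eqref{eq.face} and \eqref{eq.P}. So every monomial of
\eqref{eq.G} is divisible by $m_1\cdots m_r$. At $m=m^+$, the value of
\eqref{eq.G} is therefore zero modulo $N$.

\smallskip
\emph{Step 3. Removing the lens spaces.} Take $m=m^+$. By Fact 3,
\begin{equation}\label{eq.sum}
Z_j(M^+)=\sum_{k=0}^jU^kN^{j-k}Z_k(M)Z_{j-k}(\Lambda)\equiv U^jZ_j(M)\pmod N.
\end{equation}
In particular $\lambda(m^+)\equiv U\lambda_M$.

Let $\zeta\ne1$ satisfy $\zeta^{q_i}=1$. The character
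$\zeta^{\lk(\,\cdot\,,K_i)}$ of $H_1(M^+)$ has $p$-power order, so it is trivial
on $H_1(\Lambda)$ and equals $\zeta^{\varphi_i}$ on $H$. By parts (i) and (ii)
of Fact 2, $N_i\nabla_i(\zeta)=U\Delta_{\varphi_i}(\zeta)$. Hence
\begin{equation}\label{eq.ff}
f^{(i)}\equiv Uf_{\varphi_i}\pmod{q_i,\ h^{2n+1}}.
\end{equation}
Finally,
\begin{equation}\label{eq.f0}
N_i=\frac{UN}{q_ic_i}=UN\Big(\frac{a_i}{q_i}+\frac{b_i}{c_i}\Big)
\equiv-UN\lk(g_i,g_i)\pmod N,
\end{equation}
and $N_i$ is divisible by $N/q_i$. Substitute these congruences into
\eqref{eq.G}. Since $Q_n$ is homogeneous of degree $n-1$, we obtain
\eqref{eq.main} multiplied by the unit $U^n$.

The last sentence of the theorem follows from Fact 2(iii) and
\eqref{eq.lambda}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.conv}]
In the previous proof we now have $r=1$, and
$F_n(m_1^+)\equiv F_n(0)=P_n(f^{(1)})$ modulo $q$. As $P_n$ is homogeneous of
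degree $n$, the first claim follows from \eqref{eq.sum} and \eqref{eq.ff}.

For the converse, write $f=f_\varphi$. By \eqref{eq.ff} and \eqref{eq.f0},
$f_0\equiv-N\lk(g,g)$, and this is a unit modulo $q$. By \eqref{eq.P},
$$P_k(f)=\tfrac12(-1)^{k+1}f_0^{k-1}f_k\clos{\omega_{2k}}
+(\text{a polynomial in }f_0,\dots,f_{k-1}).$$
The $\mathfrak{so}_3$ weight system takes integer values on graphs, and its
value on $\clos{\omega_{2k}}$ is $\pm2\cdot3\cdot5\cdots(2k+1)$; see
\cite[Lemma 3.1]{GH}. This is prime to $p$ for $k\le n$. So we can solve for
$f_1,\dots,f_n$ in turn.

If $q=p$, the substitution $t=e^h$ identifies
$\mathbb F_p[t]/(1+\dots+t^{p-1})=\mathbb F_p[t]/(t-1)^{p-1}$ with
$\mathbb F_p[h]/(h^{p-1})$. The image of $\Delta_\varphi$ is even in $h$. It is
therefore determined by its terms of degree at most $p-3=2n$.
\end{proof}

The next lemma is a variant of the relation between trees and Milnor invariants
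found by Habegger and Masbaum \cite{HM}.

\begin{lemma}\label{lem.tree}
Let $\beta\cup\gamma$ be a bottom tangle, where the arc $\gamma$ ends to the
right of $\beta$, and bracket the ends of $\beta$ together. Suppose that
$\gamma$ represents an element of $\pi_1(X)''$. Then the sum of the trees in
$y(\beta\cup\gamma)$ with exactly one leg on $\gamma$ can be written as an
integral series of trees, each having a trivalent vertex that carries no leg on
$\beta$.
\end{lemma}

\begin{proof}
For any arc $\gamma$, let $\xi(\gamma)$ be the sum of the trees, struts
included, that have exactly one leg on $\gamma$ in
$\log_\sqcup\chi^{-1}Z(\beta\cup\gamma)$. The factors $\nu$ have no tree part,
so they play no role. Taking the leg on $\gamma$ as the root, we view
$\xi(\gamma)$ in the completed free Lie algebra $\mathfrak F$ on
$x_1,\dots,x_\ell$.

Call a diagram on strands negligible if some component has at least two legs on
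$\gamma$. By Section \ref{sub.diag}, every term of $\chi^{-1}$ of such a diagram
has a component with a cycle or with two legs on $\gamma$. So negligible
diagrams do not affect $\xi$. A change of framing or of a self-crossing of
$\gamma$ alters $Z$ by negligible diagrams. Hence $\xi$ is a function on
$\pi_1(X)$.

If we join two arcs $\gamma_1,\gamma_2$ by a cup, the associators and the factor
$\nu^{1/2}$ that we must insert lie on these arcs only, and so are trivial
modulo negligible diagrams. What remains is the concatenation of two strands,
which under $\chi$ is gluing with the BCH series. Therefore
$\xi(\gamma_1\gamma_2)=\mathrm{BCH}(\xi(\gamma_1),\xi(\gamma_2))$. Thus $\xi$ is
a homomorphism, and it maps $\pi_1(X)''$ into the second derived subalgebra
$\mathfrak F''$.

The series $\xi(\gamma)$ is integral by Lemma \ref{lem.int}, and the free
metabelian Lie ring is torsion free. So $\xi(\gamma)$ is an integral series of
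Lie monomials that contain a bracket $[v,v']$ of two commutators. The vertex of
this bracket carries no leg on $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
Part (a) was proved above. We prove (b) in four steps.

\smallskip
\emph{Step 1. A cobordism.} We follow the method of Cochran, Gerges and Orr
\cite{CGO}. Since $\Omega_3(BG)=H_3(G;\Z)$, there is a connected oriented
cobordism $\mathcal W$ from $M$ to $M'$ over $BG$. Give it a handle
decomposition without $0$- and $4$-handles. As $\pi\to G$ is onto, each
$1$-handle is traversed once by a circle that is trivial in $G$. Surgery on that
circle trades the $1$-handle for a $2$-handle. Working from $M'$, we remove the
$3$-handles in the same way.

Now $M'$ is obtained from $M$ by surgery on a framed link $J$ whose components
lie in $\pi''$. They lift to null-homologous knots in the maximal abelian cover
of $M$. So $J$ has an equivariant linking matrix $A_H$, which is Hermitian over
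$\Z[H]$. We claim that
\begin{equation}\label{eq.det}
(\det A_H)^2=1.
\end{equation}
It suffices to show that the real number $\det\rho(A_H)$ has absolute value $1$
for every character $\rho$. For $\rho=1$ this holds because
$|H_1(M')|=|H_1(M)|$.

Let $\rho\ne1$, and take homology with coefficients twisted by $\rho$. The
inclusions of $M$ and $M'$ in $\mathcal W$ are isomorphisms on $H_1$, as all
three groups equal $H_1(G)$. They are injective on $H_2$, as there are only
$2$-handles. For $z\in H^1(G)$, the classes $z\cap[M]$ and $z\cap[M']$ have the
same image in $H_2(\mathcal W)$. So $H_2(M)$ and $H_2(M')$ have the same image,
with the same basis. The quotient of $H_2(\mathcal W)$ by this image is both
$H_2(\mathcal W,M)$ and $H_2(\mathcal W,M')$. It thus has two bases, given by
the cores and the cocores of the handles, and the transition matrix is the
intersection matrix $\rho(A_H)$. Apply the multiplicativity of torsion to the
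pairs $(\mathcal W,M)$ and $(\mathcal W,M')$. It shows that the absolute values
of the torsions of $M$ and $M'$ differ by the factor $|\det\rho(A_H)|^{\pm1}$.
They are equal by hypothesis, and \eqref{eq.det} follows.

\smallskip
\emph{Step 2. The change in $Y$.} Present $M$ by a bottom tangle $\beta$, and
isotope $J$ into $X\subset M$. The map $\pi_1(X)\to\pi$ is onto, and its kernel
is normally generated by the surgery curves. After sliding $J$ over these
curves, we may therefore assume that its components lie in $\pi_1(X)''$. Then
$J$ has an equivariant linking matrix $A$ over $\Z[V]$, which maps to $A_H$. The
linking matrix of $L\cup J$ is $B\oplus A(1)$, and $A(1)$ is unimodular.

Write $J$ as the closure of arcs $\beta_J$ ending to the right of $\beta$. In
$Y(\beta\cup\beta_J)$, glue the legs on $J$ with the integer weights
$-A(1)^{-1}$, and multiply by the powers of $u_\pm$ that belong to $A(1)$. We
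get an integral group-like series $Y'$. The invariant $Z_n(M')$ is given by
\eqref{eq.aarhus} with $Y'$ in place of $Y$.

The series $\log_\sqcup Y'$ is the connected part of $Y'$. The diagrams of
$y(\beta\cup\beta_J)$ with no leg on $J$ contribute $y(\beta)$, and the factors
$u_\pm$ contribute deep diagrams. Write the trees with a single leg on $J$ as in
Lemma \ref{lem.tree}. Consider a connected diagram in which some legs on $J$
have been glued, and suppose that it is not deep. Every trivalent vertex then
carries a leg on $\beta$, so that deleting the legs leaves a path or a circle.
In the case of a path, cut the glued edges again. The piece at either end is a
tree with a single leg on $J$, all of whose trivalent vertices carry legs on
$\beta$. We have excluded such trees. So the diagram is a wheel. By Section
\ref{sub.diag},
\begin{equation}\label{eq.YY}
Y'=Y\sqcup\exp_\sqcup(\omega(w)+\delta),
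\end{equation}
where $\delta$ is an integral series of deep diagrams, and
$w(x_1,\dots,x_\ell)$ is an even series with coefficients in $R_n$ up to degree
$2n$.

\smallskip
\emph{Step 3. The wheels.} When $L$ is a trivial link, it is known that surgery
on $J$ produces wheels given by $\det A$; see \cite{GK}. We obtain the same
statement for our $L$ by cabling. Let $a=(a_1,\dots,a_\ell)$ be positive
integers. Replace the $i$-th arc of $\beta$ by $a_i$ parallel copies, and join
all the ends below the cube to form an oriented knot $K\subset S^3$. Its
complement contains $X$, and the inclusion sends $x_i$ to $a_i$ times the
meridian. Let $K'$ be the same knot in the integral homology sphere obtained by
surgery on $J$.

The series $\Ar(K)$ and $\Ar(K')$ arise from $\chi(e^{B/2}\sqcup Y)$ and
$\chi(e^{B/2}\sqcup Y')$ by one and the same operation, namely cabling followed
by composition with a fixed series. This operation preserves deep vertices, and
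it replaces a leg $x_i$ by a sum of $a_i$ legs. So \eqref{eq.YY},
\eqref{eq.pull} and Fact 1 give
$$\nabla_{K'}(e^h)=e^{-2w(a_1h,\dots,a_\ell h)}\,\nabla_K(e^h).$$
On the other hand, $J$ lifts to null-homologous knots in the infinite cyclic
cover of the complement of $K$, and this cover has $H_2=0$. Hence the Alexander
module of $K'$ is an extension of that of $K$ by the cokernel of
$A(t^{a_1},\dots,t^{a_\ell})$. Taking orders, and using the symmetry and the
value at $t=1$, we find
$$\nabla_{K'}(t)=\nabla_K(t)\,\det A(t^{a_1},\dots,t^{a_\ell})/\det A(1).$$
Since $a$ is arbitrary and $\det A(1)=\pm1$, it follows that
\begin{equation}\label{eq.w}
w=-\tfrac14\log\big((\det A)^2(e^{x_1},\dots,e^{x_\ell})\big).
\end{equation}

\smallskip
\emph{Step 4. Counting.} By \eqref{eq.det}, $(\det A)^2-1$ lies in the kernel of
$\Z[V]\to\Z[H]$. After the substitution in \eqref{eq.w}, this kernel is
generated by the elements $e^v-1$ with $v\in V_0$. So up to degree $2n$ the
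series $w$ lies in the ideal of $R_n[x_1,\dots,x_\ell]$ generated by $V_0$. By
\eqref{eq.YY}, $Y'-Y$ is then an integral series of diagrams, each of which is
deep or contains a wheel with a leg colored in $V_0$. Lemma \ref{lem.count} and
\eqref{eq.aarhus} now prove (b).

\smallskip
For (c), let $\varepsilon:\A(\emptyset)\to\Q$ be the algebra map that sends
$\theta$ to $1$ and kills the connected graphs of degree at least $2$. It maps
$\cL_n$ into $R_n$. By Fact 3,
$$\varepsilon(Z_n(M))=\frac{\lambda_M^n}{2^nn!}.$$
We may assume $s\ge3$, by allowing $d_i=1$. Perform surgery with framings
$d_1,\dots,d_s$ on two links. The first is the trivial link. The second is the
split union of a trivial link and the Borromean rings, the latter taking the
last three framings. Both manifolds have homology $H$. By the surgery formula of
\cite{Les}, their invariants $\lambda$ are
$$\lambda_0=-\sum_i\frac N{d_i}\cdot\frac{(d_i-1)(d_i-2)}{24}
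\qquad\text{and}\qquad\lambda_0\pm T.$$
Since $\lambda_0\in TR_n$, one of the two manifolds, say $M$, has
$v_p(\lambda_M)=v_p(T)$, where $v_p$ is the $p$-adic valuation. Then
$Z_n(M)\notin pT^n\cL_n$.

Orient $\Sigma$ so that $\lambda_\Sigma=1$. Then
$$\varepsilon\big(Z_n(M\sharp\Sigma)-Z_n(M)\big)
=\frac{(\lambda_M+N)^n-\lambda_M^n}{2^nn!}.$$
If $p$ divides $N$, it divides $N/T$. The term $nN\lambda_M^{n-1}$ then has the
least valuation in the numerator, namely $v_p(NT^{n-1})$. If $p$ does not divide
$N$, first add copies of $\Sigma$ to $M$ until $p$ divides $\lambda_M$; the
numerator is then a unit at $p$. This proves (c).

\smallskip
For (d), we go through the proofs of (a) and (b) with $\Z$ in place of $R_n$.
Choose an integer $c$ such that, for $k\le2n+1$, the degree $k$ parts of the
elementary series listed in the proof of Lemma \ref{lem.int} have denominators
dividing $c^k$. This property passes to products and cables, and so it holds for
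every $\check Z(\beta)$. For the same reason the integer powers of $u_\pm$ have
bounded denominators up to degree $n$. The only other denominators come from
$\chi^{-1}$, from exponentials and logarithms truncated at order $2n$, and from
division by $2$ or $4$. All of these are bounded in terms of $n$.

It remains to check Lemma \ref{lem.count} at the small primes. Its proof is
valid at every odd prime. At $p=2$, the module $V$ is an orthogonal sum of
blocks of rank one or two. On each block $B^{-1}$ is $1/e$ times a unimodular
form, which we may take to be even if the rank is two. An even unimodular block
of rank two contains a vector of square twice a unit. This vector and its
orthogonal complement span a submodule containing twice the block. We thus get
orthogonal vectors $x_i$ with $B^{-1}(x_i,x_i)\in e_i^{-1}\Z_{(2)}$, such that
the $x_i$ span a module containing $2V$ and the $e_ix_i$ span a module
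containing $2V_0$. The proof of the lemma now applies with the loss of a factor
$2$ for each of at most $6n$ legs. This proves (d).
\end{proof}

\begin{remark}
Here is a check in degree two. Write $\clos{\omega_2\sqcup\omega_2}=
\theta^2+2\theta_2$, so that $\clos{\omega_4}=\frac52\theta_2$. Then
$$P_2(f)=\tfrac18f_1^2\,\theta^2+\big(\tfrac78f_1^2-\tfrac54f_0f_2\big)\theta_2.$$
For a lens space $L(p,b)$ with $p>5$ prime and a suitable $\varphi$, we have
$f_\varphi=\pm h^2/\big(4\sinh(h/2)\sinh(bh/2)\big)$. The coefficient of
$\theta_2$ in $P_2(f_\varphi)$ is then $1/1152$, for every $b$. This agrees
modulo $p$ with the exact value $(1-p^2)/1152$ given by the formula of
\cite{BL}.
\end{remark}

\begin{thebibliography}{BGRT}

\bibitem[BN]{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants},
Topology {\bf 34} (1995).

\bibitem[BGRT]{BGRT} D. Bar-Natan, S. Garoufalidis, L. Rozansky and D. Thurston,
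\emph{The \AA rhus integral of rational homology 3-spheres I, II, III}, Selecta
Math. {\bf 8} (2002) and {\bf 10} (2004).

\bibitem[BL]{BL} D. Bar-Natan and R. Lawrence, \emph{A rational surgery formula
for the LMO invariant}, Israel J. Math. {\bf 140} (2004).

\bibitem[BH]{BH} A. Beliakova and N. Habegger, \emph{The Casson--Walker--Lescop
invariant as a quantum 3-manifold invariant}, arXiv:q-alg/9708029.

\bibitem[CGO]{CGO} T. Cochran, A. Gerges and K. Orr, \emph{Dehn surgery
equivalence relations on 3-manifolds}, Math. Proc. Cambridge Philos. Soc.
{\bf 131} (2001).

\bibitem[CM]{CM} T. Cochran and P. Melvin, \emph{Quantum cyclotomic orders of
3-manifolds}, Topology {\bf 40} (2001).

\bibitem[GH]{GH} S. Garoufalidis and N. Habegger, \emph{The Alexander polynomial
and finite type 3-manifold invariants}, arXiv:q-alg/9708002.

\bibitem[GK]{GK} S. Garoufalidis and A. Kricker, \emph{A rational noncommutative
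invariant of boundary links}, Geom. Topol. {\bf 8} (2004).

\bibitem[HM]{HM} N. Habegger and G. Masbaum, \emph{The Kontsevich integral and
Milnor's invariants}, Topology {\bf 39} (2000).

\bibitem[HT]{HT} N. Habegger and G. Thompson, \emph{The universal perturbative
quantum 3-manifold invariant, Rozansky--Witten invariants, and the generalized
Casson invariant}, arXiv:math/9911049.

\bibitem[Kr]{Kr} A. Kricker, \emph{Alexander--Conway limits of many Vassiliev
weight systems}, J. Knot Theory Ramifications {\bf 6} (1997).

\bibitem[L1]{L1} T. T. Q. Le, \emph{An invariant of integral homology 3-spheres
which is universal for all finite type invariants}, Amer. Math. Soc. Transl.
Ser. 2 {\bf 179} (1997).

\bibitem[L2]{L2} T. T. Q. Le, \emph{On denominators of the Kontsevich integral
and the universal perturbative invariant of 3-manifolds}, Invent. Math.
{\bf 135} (1999); arXiv:q-alg/9704017.

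\bibitem[LM]{LM} T. T. Q. Le and J. Murakami, \emph{Parallel version of the
universal Vassiliev--Kontsevich invariant}, J. Pure Appl. Algebra {\bf 121}
(1997).

\bibitem[LMO]{LMO} T. T. Q. Le, J. Murakami and T. Ohtsuki, \emph{On a universal
perturbative invariant of 3-manifolds}, Topology {\bf 37} (1998).

\bibitem[Les]{Les} C. Lescop, \emph{Global surgery formula for the
Casson--Walker invariant}, Annals of Math. Studies {\bf 140}, Princeton, 1996.

\bibitem[Li]{Li} J. Lieberum, \emph{The LMO-invariant of 3-manifolds of rank one
and the Alexander polynomial}, Math. Ann. {\bf 318} (2000); arXiv:math/0002040.

\bibitem[Ni]{Ni} L. Nicolaescu, \emph{Seiberg--Witten invariants of rational
homology 3-spheres}, arXiv:math/0103020.

\bibitem[Oh]{Oh} T. Ohtsuki, \emph{A polynomial invariant of rational homology
3-spheres}, Invent. Math. {\bf 123} (1996).

\bibitem[Ru]{Ru} R. Rustamov, \emph{Surgery formula for the renormalized Euler
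characteristic of Heegaard Floer homology}, arXiv:math/0409294.

\bibitem[Tu]{Tu} V. Turaev, \emph{Torsions of 3-dimensional manifolds}, Progress
in Math. {\bf 208}, Birkh\"auser, 2002.

\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Quadratic forms on finite groups, and
related topics}, Topology {\bf 2} (1963).

\end{thebibliography}

\end{document}
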